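\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\GaL}{\Gamma L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Imprimitive and reducible $p$-exceptional linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of $GL_d(p)$ is $p$-exceptional if $p$ divides its order but not the length of any of its orbits on vectors. Giudici, Liebeck, Praeger, Saxl and Tiep classified the primitive examples, and left the imprimitive case undecided. We settle that case, for irreducible groups generated by $p$-elements and for all primes $p$. For odd $p$ we then classify all $p$-exceptional groups, without assuming irreducibility or complete reducibility.
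\end{abstract}

\maketitle

\section{Introduction}

Arithmetic restrictions on the orbits of a finite linear group tend to determine the group. Classical instances are Hering's list of the groups transitive on nonzero vectors \cite{He}, and Passman's work on groups whose nontrivial orbits have equal length \cite{Pa}. The restriction considered here comes from block theory.

\medskip
\noindent{\bf Definition} (\cite{GLPST}). Let $V$ be a finite vector space over $\F_p$. A group $G\le GL(V)$ is {\it $p$-exceptional} if $p$ divides $|G|$ and every $G$-orbit on $V$ has length prime to $p$.
\medskip

Soluble groups of this kind arose in the work of Gluck and Wolf on Brauer's height zero conjecture \cite{GW}; see \cite[\S\S9--10]{MW}. The general case was studied by Giudici, Liebeck, Praeger, Saxl and Tiep \cite{GLPST}, whose results enter the proof of the conjecture \cite{NT,MNST} and later work on heights \cite{MMR}. A group $G$ is $p$-exceptional if and only if $O^{p'}(G)$ is, so one may assume that $G=O^{p'}(G)$.

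The primitive $p$-exceptional groups are listed in \cite[Theorem 1]{GLPST}, and we recall them in Section \ref{prel}. Now let $G=O^{p'}(G)$ be $p$-exceptional and permute the summands of $V=V_1\oplus\cdots\oplus V_n$, where $n>1$. If $G$ is irreducible, or permutes the summands primitively, then \cite[Theorems 2, 3, 3.1]{GLPST} show that the following holds.

\medskip
\noindent{\bf (H)} {\it We have $G=O^{p'}(G)$, the group $X$ induced on $V_1$ by its stabiliser is transitive on $V_1^\sharp$, and the group $H$ induced on $\Om=\{1,\dots,n\}$ is one of:}
\begin{itemize}
\item $A_n$, {\it with $p$ odd and $n=ap^s-1\ge 2p-1$, where $1\le a<p$;}
\item $A_n$ {\it or} $S_n$, {\it with $p=2$ and $n=2^s-1\ge7$;}
\item $S_3$ {\it or} $D_{10}$, {\it with $p=2$ and $n=3$ or $5$;}
\item $AGL_3(2)$ {\it or} $A\GaL_1(8)$, {\it with $p=3$ and $n=8$.}
\end{itemize}

\medskip
These $H$ are the primitive groups generated by $p$-elements whose orbits on subsets all have $p'$-length. The full wreath product $X\wr H$ is $p$-exceptional, but \cite{GLPST} does not decide which of its subgroups are. Our first theorem does so.

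Let $K$ be the kernel of $G$ on $\Om$. For $S\subseteq\Om$ let $T_S=\prod_{i\in S}V_i^\sharp$, the set of vectors with support $S$; these have {\it weight} $|S|$. Put $q=|V_1|$. If $X\le\GaL_1(q)$ and $m$ divides $q-1$, let $T_S(m)\cong(\Z/m)^S$ be the quotient of $T_S$ obtained by reading coordinates modulo $m$th powers. Define a normal subgroup $J=J(X)$ of $X$ by taking $J=1$ if $p\nmid|X|$, and otherwise
\[
J=\begin{cases}
\{x\in\F_q^*: N_{\F_q/\F_{q_0}}(x)=1\}&\text{if $X\le\GaL_1(q)$, where $[\F_q:\F_{q_0}]=|X|_p$},\\
Q_8&\text{if $X=SL_2(3)$ or $GL_2(3)$},\\
X^\infty&\text{if $X$ is insoluble}.
\end{cases}
\]
Write $J^n$ for the product of the corresponding subgroups of the $GL(V_i)$.

\begin{theorem}\label{imp}
Assume {\rm (H)}, and let $S\subset\Om$ have size $n-1$. Then $G$ is $p$-exceptional if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $H=A_n$ or $S_n$ with $n\ge5$, and $J^n\le G$.
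\item[(ii)] $H=AGL_3(2)$ and $J^8\le G$. Moreover either $K$ is transitive on $T_S$, or $K$ has exactly $8$ orbits on $T_S$, $G$ is transitive on the vectors of weight $6$, and $G$ preserves a division of each $V_i^\sharp$ into two classes, on which $K$ induces the extended Hamming code.
\item[(iii)] $H=S_3$, $D_{10}$ or $A\GaL_1(8)$, and $K$ is transitive on $T_S$. Moreover either $J^n\le G$, or $X\le\GaL_1(q)$ and $G$ is transitive on $T_\Om(|J|)$.
\item[(iv)] $H=S_3$ or $D_{10}$, $X\le\GaL_1(q)$, and $n$ divides $|J|$. Moreover $K$ induces a group of order $n^{n-2}$ on $T_\Om(n)$ and has exactly $n$ orbits on $T_S$, and $G$ has exactly $n$ orbits on $T_\Om(|J|)$, all of the same length.
\end{enumerate}
\end{theorem}

Thus for $n>8$ the whole question is whether $G$ contains one explicit subgroup, and if also $p\nmid|X|$ then (H) alone suffices. As in Hering's list, we do not enumerate the subgroups of $\GaL_1(q)$, or of $\GaL_1(q)\wr H$, that meet the stated conditions.

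We next drop irreducibility. The group $2^{1+4}_-.A_5<GL_4(3)$ is transitive on nonzero vectors. Let $\mathcal E<GL_8(3)$ be a fibre product of two copies of it over $A_5$. This group has orbit lengths $1,80,80,1280,5120$; compare \cite[Theorem 7.1(iii)]{GLPST}.

\begin{theorem}\label{cr}
Let $G=O^{p'}(G)\le GL(V)$ be $p$-exceptional and completely reducible. Then $V$ is a direct sum of submodules $U_0,U_1,\dots,U_k$ such that $G$ has the same orbits as $G^{U_0}\times\cdots\times G^{U_k}$, and:
\begin{enumerate}
\item[(i)] for $i\ge1$, either $U_i$ is irreducible, or $p=3$ and $G^{U_i}=\mathcal E$;
\item[(ii)] $U_0=0$ if $p$ is odd, while if $p=2$ then $G$ induces a soluble imprimitive group on each irreducible summand of $U_0$.
\end{enumerate}
\end{theorem}

This resembles Dadok's decomposition of reducible polar representations of compact Lie groups \cite{Da}, although the proofs are unrelated. The last theorem treats arbitrary modules.

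\begin{theorem}\label{all}
Let $1\ne G=O^{p'}(G)\le GL(V)$, and put $C=C_V(G)$.
\begin{enumerate}
\item[(i)] If $G$ is $p$-exceptional, then $V$ is isomorphic as a $G$-set to the direct sum of its composition factors.
\item[(ii)] Let $p$ be odd. Then $G$ is $p$-exceptional if and only if there are submodules $W_1,\dots,W_k$ such that $V/C$ is the direct sum of their images, $G$ has the same orbits on $V/C$ as the direct product of the groups induced on these images, and each $G^{W_i}$ is one of:
\begin{enumerate}
\item[(a)] an irreducible $p$-exceptional group, as given by \cite[Theorem 1]{GLPST} and Theorem \ref{imp};
\item[(b)] $\mathcal E<GL_8(3)$;
\item[(c)] $M_{11}<GL_6(3)$, permuting the coordinates of the extended ternary Golay code, with orbit lengths $1^3,22^3,220^3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For odd $p$ this completes the classification. For $p=2$ the natural analogue is false: we construct a soluble $2$-exceptional group with two imprimitive constituents whose orbits are not sums of orbits on the constituents. We do not classify the soluble groups $G^{U_0}$ in Theorem \ref{cr} when $U_0$ is reducible, nor the non-split extensions in characteristic $2$.

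Theorems \ref{imp}, \ref{cr} and \ref{all} are proved in Sections \ref{secimp}, \ref{seccr} and \ref{secall}, and Section \ref{secex} contains examples. The proofs depend on the classification of finite simple groups through \cite{GLPST,He}, but need no new computer calculations.

\medskip
\noindent{\bf Notation.} We write $V^\sharp=V\setminus\{0\}$, $G^U$ for the group induced by $G$ on $U$, and $G^\infty$ for the last term of the derived series. Results of \cite{GLPST} are numbered as in the arXiv version.

\section{Preliminaries}\label{prel}

We say that $G$ has {\it $p'$-orbits} on a set if every point is fixed by a Sylow $p$-subgroup. This property passes to normal subgroups and to quotient $G$-sets. It forces a normal $p$-subgroup to act trivially, and a normal subgroup of $p$-power index to have the same orbits as $G$. If $G$ has $p'$-orbits on $Y\times Z$ and $z\in Z$, then $G_z$ has $p'$-index and has $p'$-orbits on $Y$. Also, any group is transitive on the product of two orbits of coprime lengths. We use these remarks without comment.

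\begin{lemma}\label{reg}
Let a $p'$-group $D$ act regularly on a set $T$. Let $P\le{\rm Sym}(T)$ be a $p$-group normalising $D$ and a subgroup $A$ of $D$. If $AP$ has $p'$-orbits, then $[D,P]\le A$.
\end{lemma}

\begin{proof}
As $P$ fixes a point, we can identify $T$ with $D$ so that $P$ acts by conjugation. The $A$-orbits are the cosets $dA$, and $P$ fixes each of them.
\end{proof}

\begin{lemma}\label{line}
Let $G$ act by affine maps, with $p'$-orbits, on a space whose order is a prime $r\ne p$, or is $4$ with $p=3$. If some $p$-element has nontrivial linear part, then $G$ induces all translations.
\end{lemma}

\begin{proof}
Otherwise $G$ induces no nontrivial translation and fixes a point. The remaining orbits then have length divisible by $p$.
\end{proof}

Call a $p$-exceptional group $X=O^{p'}(X)\le GL(U)$ {\it basic} if it is one of the following.
\begin{enumerate}
\item[(B1)] $X=J\rtimes P\le\GaL_1(q)$, where $P$ is a nontrivial $p$-group of field automorphisms and $J=[\F_q^*,P]$.
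\item[(B2)] $X=SL_2(3)<GL_2(3)$, with $J=Q_8$.
\item[(B3)] $J=X^\infty$ is quasisimple and has the same orbits as $X$. Either $J$ is transitive on $U^\sharp$, and is $SL_d(q)$, $Sp_d(q)$, $G_2(q)'$ ($q$ even), $A_6$ or $A_7<GL_4(2)$, or $SL_2(13)<GL_6(3)$; or $J$ is $SL_2(5)<GL_4(3)$, $L_2(11)$ or $M_{11}<GL_5(3)$, $M_{23}<GL_{11}(2)$, or $A_c$ on its deleted permutation module over $\F_2$, with $c\ge7$ of the form $2^s-1$ or $2^s-2$.
\item[(B4)] $X=J=2^{1+4}_-.A_5<GL_4(3)$.
\end{enumerate}
By \cite[Theorem 1, Lemma 2.7]{GLPST} and Hering's theorem (see \cite[Appendix 1]{Li}), every primitive $p$-exceptional group generated by $p$-elements is basic. Hering's theorem also gives the following for a group $X$ transitive on $U^\sharp$. If $p$ divides $|X|$, then $O^{p'}(X)$ is basic, its subgroup $J$ is $J(X)$, and $X/J$ is soluble. If $p\le3$ and $p\nmid|X|$, then $X$ is soluble. In all cases $X$ induces a $p'$-group on the set of $J(X)$-orbits.

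In (B4) the group $E=O_2(X)$ has five orbits on $U^\sharp$, permuted naturally by $A_5$. There are $40$ Sylow $3$-subgroups. Each fixes at most $9$ vectors, since a vector stabiliser has order $24$ and so contains at most four of them.

\begin{lemma}\label{basic}
Let $X$ be basic, not of type {\rm (B4)}.
\begin{enumerate}
\item[(i)] In types {\rm (B1)} and {\rm (B2)}, some $X_v$ is a Sylow $p$-subgroup. In type {\rm (B3)} there is $v$ with $O_p(J_v)\ne1$, unless $X=A_7<GL_4(2)$.
\item[(ii)] If $R\le X$ has $p'$-index and $p'$-orbits, then $R$ has the same orbits as $X$. If $X$ is insoluble then so is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In (B1) and (B2), $J$ is semiregular on $U^\sharp$. For $SL_d(q)$, $Sp_d(q)$, $G_2(q)'$ and $A_6$, any $v\ne0$ will do, by the structure of parabolic subgroups. For $SL_2(5)$ and $SL_2(13)$ we have $|J_v|=3$. For $A_c$ take $v$ of weight $4$, and for $M_{23}$ take $J_v=2^4{:}(3\times A_5){:}2$.

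Each of $L_2(11)$ and $M_{11}$ has $55$ Sylow $3$-subgroups, and is generated by two of them \cite[Proposition 10.2, Lemma 11.2]{GLPST}. So each Sylow $3$-subgroup fixes at most $8$ nonzero vectors. As $55\cdot8<4\cdot242$, some $J_v$ contains only one Sylow $3$-subgroup.

(ii) For every $v$, the group $R_v$ contains a Sylow $p$-subgroup of $X_v$, so $R$ contains $O_p(X_v)$. By (i) these subgroups generate a group containing $J$, unless $X=A_7<GL_4(2)$. In that case a Sylow $2$-subgroup $P\le R$ is self-normalising in $X$, so it fixes just one nonzero vector. Every $R$-orbit contains a fixed point of $P$, so $R$ is transitive on $U^\sharp$. Its order is at least $120>|\GaL_1(16)|$, so it is insoluble.
\end{proof}

\section{Imprimitive groups}\label{secimp}

Assume (H). Put $\D_i=V_i^\sharp$ and $Y=K^{V_1}$, and note that $X/Y$ is a quotient of the point stabiliser $H_1$. A {\it quotient} of the $\D_i$ is a $G$-invariant family of partitions of them. A tilde refers to the quotient by the orbits of $J$. Since $\tilde X$ is a $p'$-group, so is $\tilde K$, and
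\begin{equation}\label{triv}
\text{a $p$-element of $G$ acts trivially on each $\tilde\D_i$ that it fixes.}
\end{equation}

\subsection{Transitivity of the kernel}

In this subsection we forget the linear structure, so that the results apply to any quotient of the $\D_i$, with $X,Y,K$ the groups induced there. The {\it support} of $g\in G$ is the set of $i$ such that $g$ does not fix $\D_i$ pointwise.

Call a quotient {\it admissible} if, for every $S\ne\Om$, each $K$-orbit on $T_S$ is the full preimage of its image. A bar refers to an admissible quotient with as few points as possible. In particular, if $|\bar\D_1|=1$ then $K$ is transitive on $T_S$ for all $S\ne\Om$.

\begin{lemma}\label{two}
Suppose that for all distinct $i,j,l$, some $g\in G$ is trivial on $\D_j$ and maps $i$ to $l$. Then no nontrivial element of $\bar K$ has support of size at most $2$.
\end{lemma}

\begin{proof}
Let $M_{ij}$ be the group induced on $\bar\D_i$ by the elements $k\in\bar K$ supported on $\{i,j\}$. With $g$ as given, $k^{-1}k^g$ is supported on $\{i,l\}$ and agrees with $k^{-1}$ on $\bar\D_i$. So $M_i=M_{ij}$ is independent of $j$, and $G$ permutes the $M_i$. Their orbits form an admissible quotient, as one sees by choosing $j\notin S$. Minimality gives $M_i=1$.
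\end{proof}

A {\it pure $3$-cycle} is an element that induces a $3$-cycle on $\Om$ and has support of size $3$. Suppose that $H\ge A_n$ with $n\ge5$, and that some $g$ induces a $p$-cycle ($p$ odd) or a double transposition ($p=2$) and is trivial on every $\D_i$ that it fixes. Since $n\ge2p-1$, respectively $n\ge7$, there is a conjugate of $g$ whose support meets that of $g$ in just one point. By the classical calculation, their commutator is a pure $3$-cycle.

\begin{lemma}\label{alt}
Let $H\ge A_n$ with $n\ge5$, and suppose $G$ contains a pure $3$-cycle. Assume either that $X$ is a $p'$-group, or that $p=2$ and $G$ has odd orbits on the points of weight $2$. Then $K$ is transitive on $T_S$ for all $S\ne\Om$.
\end{lemma}

\begin{proof}
Every $3$-cycle of $\Om$ has a pure lift, so Lemma \ref{two} applies. If $k\in\bar K$ is supported on $\{1,2,3\}$ and $\tau$ is a pure lift of $(3\,4\,5)$, then $k^{-1}k^\tau$ has support of size at most $2$. Hence $k$ is trivial on $\bar\D_3$, and so $k=1$. It follows that pure lifts in $\bar G$ are unique and centralise $\bar K$. They generate a normal subgroup $L$ which is transitive on $\Om$, so $\bar K$ is faithful on each $\bar\D_i$.

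The pure lifts $\tau_j$ of $(1\,2\,j)$ therefore satisfy $\tau_j^3=(\tau_i\tau_j)^2=1$ for $i\ne j$. This is Carmichael's presentation of $A_n$ \cite[\S6.3]{CM}, so $L\cong A_n$. Its point stabiliser $L_1$ is generated by pure $3$-cycles, and so is trivial on $\bar\D_1$. Thus each $L$-orbit on $\bigsqcup\bar\D_i$ meets each $\bar\D_i$ once, and $G$ acts on the set of these orbits as $\bar X$.

If $X$ is a $p'$-group then $\bar X=1$, since $G=O^{p'}(G)$; so $|\bar\D_1|=1$. In the other case, a point of weight $2$ with coordinates in different $L$-orbits would have an $L$-orbit of even length $n(n-1)$. So again $|\bar\D_1|=1$.
\end{proof}

\begin{lemma}\label{agl}
Let $H=AGL_3(2)$, let $X=Y$ be a $3'$-group, and suppose $G$ has $3'$-orbits on the points of weight $6$. Then $|\bar\D_1|\le2$. If equality holds, then $\bar K$ is the extended Hamming code and $G$ is transitive on the points of weight $6$.
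\end{lemma}

\begin{proof}
Regard $\Om$ as affine $3$-space over $\F_2$. An element of order $3$ fixes two points $a,b$ and is trivial on $\D_a$ and $\D_b$, so Lemma \ref{two} applies. If $k\in\bar K$ is supported on $\{a,b,c\}$ and $g$ has order $3$ and fixes $a,b$, then $k^{-1}k^g$ is supported on $\{c,cg\}$. This forces $k=1$. If $k$ is supported on a non-planar set $\{a,b,c,d\}$, we can choose $g$ with $cg=d$. Then $k^{-1}k^g$ is supported on three points, and again $k=1$. Non-planar $4$-sets have non-planar complements, so $\bar K$ is faithful on the coordinates in any such set.

Let $K_{ab}$ be the kernel of $\bar K$ on $\bar\D_a\cup\bar\D_b$, and let $Q_i$ be the group it induces on $\bar\D_i$, for $i\ne a,b$. Then $Q_i$ is normal in the group induced by $\bar K$, which is the whole group induced on $\bar\D_i$, as $X=Y$. Since $H_i$ is $2$-transitive, $Q_i$ is independent of $a,b$. For non-planar $\{a,b,c,d\}$ we have $[K_{ab},K_{cd}]=1$, so $Q_i$ is abelian.

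Put $S=\Om\setminus\{a,b\}$ and $m=|\bar\D_1|$. The group $H_S\cong2\times S_4$ has four subgroups of order $3$. If $t\in\bar G_S$ has order $3$ then $[\bar K,t]\le K_{ab}$. So by coprime action the Sylow $3$-subgroups of $\bar G_S$ form four $K_{ab}$-classes. Each of these subgroups fixes $m^2$ points of $\bar T_S$, and every point is fixed by one of them.

Let $Q_i$ have $m'$ orbits on $\bar\D_i$. Counting modulo these orbits gives $m'^6\le4m'^2$, so $m'=1$ and $|Q_i|=m$. As $K_{ab}$ is faithful on two coordinates, $|K_{ab}|\le m^2$. Hence $m^6\le4|K_{ab}|m^2\le4m^4$, and $m\le2$.

If $m=2$ then $|K_{ab}|=4$. Its three nonzero words have weight at least $4$ on six coordinates, so they have weight $4$ and are planes. As $|\bar K|\le16$, $\bar K$ is the extended Hamming code. It has four orbits on $\bar T_S$. Since $t$ permutes the three planes in $S$ cyclically, it fixes just one of these orbits. So $H_S$ is transitive on them.
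\end{proof}

\begin{lemma}\label{sol}
Let $H$ be soluble and $X$ a $p'$-group, and suppose $G$ has $p'$-orbits on $\bigcup_S T_S$. Then $K$ is transitive on $T_S$ for all $S\ne\Om$.
\end{lemma}

\begin{proof}
Given $i\ne j$, choose $t\in H$ of order $p$ with $jt=i$, and let $S$ be the set of points that it moves. Then $|H_S|$ is $2$ or $6$, and $\langle t\rangle$ is its only subgroup of order $p$. So each $x\in T_S$ is fixed by a $p$-element $t_x$ inducing $t$.

Let $x,x'\in T_S$ differ only in coordinate $i$. Then $t_xt_{x'}^{-1}\in K$ is trivial outside $S$, and maps $x_l$ to $x'_l$ for every $l\in S\setminus\{j\}$. Hence two points of $T_{\Om\setminus\{j\}}$ that differ in one coordinate lie in the same $K$-orbit.
\end{proof}

\subsection{The subgroup $J$}

In this subsection $G$ is $p$-exceptional and $p$ divides $|X|$. If $X$ is soluble, let $D$ be the regular group $\F_q^*$ or $Q_8$. Put $J_0=[D,P_Y]\le J$, where $P_Y$ is a Sylow $p$-subgroup of $Y$.

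\begin{lemma}\label{J}
If $X$ is insoluble then $J^n\le G$. If $X$ is soluble then $J_0^n\le G$.
\end{lemma}

\begin{proof}
If $X$ is soluble then $O^{p'}(K)=AP$, with $A\le J^n$ and $P$ a $p$-group. Lemma \ref{reg}, applied on $T_\Om$, gives $J_0^n=[D^n,P]\le A$.

Let $X$ be insoluble. If $J\not\le Y$, then the nonabelian composition factor of $J$ occurs in $H_1$. Comparing the lists, we find that $p=2$, $n=7$, $J=A_6$ and $K=1$. Then $G$ has at most $315$ Sylow $2$-subgroups, each fixing at most $15^3$ of the $15^7$ points of $T_\Om$. This is impossible.

So $K^\infty$ is a subdirect subgroup of $J^n$. Modulo its soluble radical it is a product of diagonal subgroups (Scott's lemma \cite{Sc}). As $H$ is primitive, it is either the full product, in which case $K^\infty=J^n$, or a single diagonal.

Suppose the latter. In type (B4), $K^\infty$ has an orbit of length $60$ on triples of $E$-orbits. If $J=A_7$, then $K^\infty$ has $315$ Sylow $2$-subgroups, each fixing one point of $T_\Om$, whereas $|T_\Om|\ge15^3$. Otherwise Lemma \ref{basic}(i) gives $v\in V_1$ with $O_p((K^\infty)_v)\ne1$. This subgroup must act trivially on $V_2$, but the kernel of $K^\infty$ on $V_2$ is a $p'$-group. Each case is a contradiction.
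\end{proof}

Now let $X$ be soluble and $J_0\ne J$. Then $p$ divides $|X:Y|$, so $H$ is $S_n$ ($n\ge7$), $S_3$, $D_{10}$, $A_5$ or $A\GaL_1(8)$. Fix a prime $r$ dividing $|J:J_0|$.

If $X\le\GaL_1(q)$, let $F_i\cong\F_r$ be the quotient of $\D_i$ by $r$th powers. Otherwise $X/Y$ is $C_3$ or $A_4$, so $X=SL_2(3)$, $Y\le Q_8$ and $r=2$; here let $F_i=\D_i/\{\pm1\}\cong\F_4$. In both cases $X$ acts on $F_1$ as a transitive affine group, some $p$-element has nontrivial linear part, and $Y$ induces a $p'$-group.

Thus $G$ acts affinely on $F=\bigoplus F_i$, and linear parts make $F$ a $G$-module. Let $C\le F$ be the submodule of translations induced by $G$. It is the normal Sylow $r$-subgroup of the group induced by $K$. Put $A=F/C$, which is both a module and an affine $G$-space.

\begin{lemma}\label{code}
One of the following holds:
\begin{enumerate}
\item[(a)] $C=F$;
\item[(b)] $|A|=r$, $G$ is transitive on $A$, and $(H,r)$ is $(S_3,3)$, $(D_{10},5)$ or $(A\GaL_1(8),7)$;
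\item[(c)] $p=2$, $r=n\in\{3,5\}$, $|A|=n^2$, $K$ induces just $C$, and $G$ has $n$ orbits of length $n$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $A\ne0$. Then each $F_i$ embeds in the module $A$; call its image $A_i$.

First, $K$ has the same linear part on all the $F_i$. This is clear if $|F_i|=4$. In the other case, if it fails then by primitivity the $n$ linear parts are distinct characters. So $F$ is irreducible and $C=0$. But then $Y$ induces a nontrivial abelian $r'$-group on $F_1$. This has a unique fixed point, contradicting the transitivity of $X$. Hence the group induced by $G$ on $F$, taken modulo $C$, is a central extension of $H$ by a group of order prime to $pr$.

Suppose $A$ has a quotient module of order $|F_1|$. By Lemma \ref{line}, $G$ induces all translations on it, so the normal $r'$-subgroup induced by $K$ is trivial. Thus $H$ has a quotient with a normal subgroup isomorphic to $F_1$, and $(H,r)$ is as in (b). In particular (b) holds if $|A|=|F_1|$. This also excludes $(H,r)=(A\GaL_1(8),2)$, where $A/[A,O_2(H)]$ would have order $4$.

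Let $H=S_n$ with $n\ge7$. Since $|X:Y|=2$, a $2$-element inducing a double transposition is trivial on the $F_i$ that it fixes. By Lemma \ref{alt}, $K$, and hence $C$, is transitive on any $n-1$ coordinates. So $|A|=r$, which has just been excluded.

Finally let $H=S_3$, $D_{10}$, $A_5$ or $A\GaL_1(8)$. These have $3$, $5$, $10$ or $28$ Sylow $p$-subgroups respectively, and so does the central extension. Let $t$ generate one of them. Every point of $A$ is fixed by a conjugate of $t$, so $|[A,t]|\le3$, $5$, $10$ or $28$ respectively. Also $A_i\le[A,t]$ whenever $t$ fixes $i$.

If $p=3$ then $r\ge7$, or $|F_1|=4$ and $H=A_5$. Hence $[A,t]=A_i$ for both fixed points $i$ of $t$. By $2$-transitivity all the $A_i$ coincide, and $|A|=|F_1|$.

If $p=2$ then $r\le n$ and $|[A,t]|=r$. As $r-1$ is a power of $2$, $K$ induces just $C$. Since $H$ is generated by two involutions and $A=[A,H]$, we have $\dim A\le2$. If $\dim A=2$ then $H$ embeds in $GL_2(r)$, so $r=n$. The $n$ involutions each fix $n$ of the $n^2$ points, so every point stabiliser has order $2$. This is (c).
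\end{proof}

We describe $C$ in case (c), using only that $n$ divides $|J|$ and that $K$ induces a group $C$ of order $n^{n-2}$. Identify $\Om$ with $\F_n$. The module $F$ is the permutation module twisted by the sign character of $D_{2n}$, and is uniserial. So, in suitable coordinates,
\begin{equation}\label{rs}
C=\ker\sigma\cap\ker\phi,\qquad \sigma(x)=\sum x_i,\quad\phi(x)=\sum ix_i .
\end{equation}
Hence $K$ is transitive on $T_S(n)$ for $|S|\le n-2$, and has $n$ orbits on it for $|S|=n-1$. In the latter case $H_S$ fixes each of these orbits. Indeed, for $S=\Om\setminus\{0\}$ its involution has a fixed point, and its linear part $(x_i)\mapsto(-x_{-i})$ preserves $\phi$.

Let $X\le\GaL_1(q)$. Then $G$ acts on each $T_\Om(m)$ by maps $x\mapsto Mx+a$ with $M$ monomial. For any odd prime $r$ with $r^{j+1}\mid q-1$, let $C^{(j)}$ be the submodule of those $b\in\F_r^n$ such that $G$ induces translation by $r^jb$ on $T_\Om(r^{j+1})$. If $j\ge1$ and $u\equiv1\pmod{r^j}$, then $u^r\equiv1$ and $1+u+\dots+u^{r-1}\equiv r\pmod{r^{j+1}}$. So taking $r$th powers gives
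\begin{equation}\label{pow}
C^{(j-1)}\le C^{(j)}.
\end{equation}

\begin{lemma}\label{lift}
Let $X\le\GaL_1(q)$, let $r$ divide $|J:J_0|$, and let $r^e$ be the $r$-part of $q-1$. Then the $K$-orbits on $T_S(r^e)$ for $S\ne\Om$, and the $G$-orbits on $T_\Om(r^e)$, are full preimages of orbits modulo $r$.
\end{lemma}

\begin{proof}
We claim that $C^{(j)}$ has codimension at most $1$ for $1\le j<e$. Granting this, $C^{(j)}$ is transitive on any $n-1$ coordinates. Also, by Lemma \ref{line}, the stabiliser of a point of $T_\Om(r^j)$ is transitive on the fibre above it in $T_\Om(r^{j+1})$. The lemma follows by induction on $j$.

By \eqref{pow} and Lemma \ref{code}, the claim can fail only if (c) holds and $C^{(1)}=C$. Assume this, and work on $T_\Om(n^2)$. The kernel $K_0$ of the action modulo $n$ consists of maps $x\mapsto(1+n\gamma)x+nb$ with $\gamma$ diagonal. The $\gamma$ that occur form a subspace of $\F_n^n$ invariant under cyclic shifts.

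If this subspace is zero then $K_0=nC$. The stabiliser of a point of $T_\Om(n)$ is $K_0.2$, and must fix every $K_0$-orbit in the fibre. So an involution of $H$ centralises $F/C$, which is false.

Otherwise the subspace contains the identity matrix, so $K_0$ contains a map $k:x\mapsto(1+n)x+nb$. Let $g:x\mapsto Mx+a$ in $G$ induce an $n$-cycle on $\Om$. The commutator of $g$ and $k$ is translation by $\pm n(Mb-b-a)$. Hence $Mb-b-a\in C$ modulo $n$, and so $\sigma(a)=0$. Thus $g$ and $K$ act trivially on the affine line $F/\ker\sigma$. This contradicts Lemma \ref{line}.
\end{proof}

\begin{lemma}\label{Jn}
We have $J^n\le G$, unless $H$ is soluble and $X\le\GaL_1(q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{J} we may assume that $X$ is soluble and $J_0\ne J$. By Lemma \ref{code}, $C=F$ for each prime $r$ dividing $|J:J_0|$. If $X=SL_2(3)$, then $K\le Q_8^n$ covers the Frattini quotient, so $K=J^n$.

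Otherwise $X\le\GaL_1(q)$ and $H=S_n$ or $A_5$. Put $B=K\cap D^n$. Then $K/B$ embeds in ${\rm Aut}(\F_q)^n$, on which $G$ acts by permuting coordinates. If the image of $B$ in $C=F$ is proper, then it does not contain $F_1$. So the nontrivial one-dimensional $G_{V_1}$-module $F_1$ is a composition factor of the permutation module $\F_r^n$ for $H_1$. Here $H_1=S_{n-1}$ with $n\ge7$, or $H_1=A_4$ with $r\ge7$, and there is no such factor. Hence $B$ covers $F$, and so contains the Sylow $r$-subgroup of $D^n$.
\end{proof}

\subsection{Proof of Theorem \ref{imp}}

If $X\le\GaL_1(q)$, then $m=(q-1)/|J|$ is prime to $|J|$, and $T_S=T_S(m)\times T_S(|J|)$ with $T_S(m)=\tilde T_S$. Likewise $J_0$ is a Hall subgroup of $\F_q^*$.

Suppose first that $G$ is $p$-exceptional. If $H\ge A_n$ with $n\ge5$, then (i) holds by Lemma \ref{Jn}. If $H=AGL_3(2)$, then $J^8\le G$. Also $X=Y$, since $L_3(2)$ is not a composition factor of $X$. Lemma \ref{agl}, applied to the $\tilde\D_i$, gives (ii).

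If $H$ is soluble, then $K$ is transitive on $\tilde T_S$ by Lemma \ref{sol}. So (iii) holds if $J^n\le G$. Otherwise $X\le\GaL_1(q)$. Let $r$ be a prime dividing $|J|$. By Lemmas \ref{J}, \ref{code} and \ref{lift}, $K$ is transitive on $T_S(r^e)$ and $G$ is transitive on $T_\Om(r^e)$, except in case (c). In that case $r=n$, and each of these two actions has $n$ orbits of equal length. Multiplying orbits of coprime lengths, we obtain (iii) or (iv).

For the converse we begin with the vectors of weight less than $n$. In case (i), \eqref{triv} provides a pure $3$-cycle on the $\tilde\D_i$. So $K$ is transitive on $\tilde T_S$ by Lemma \ref{alt}, and hence on $T_S$. Whenever $K$ is transitive on $T_S$, the orbits on vectors of weight less than $n$ have $p'$-length, because this is true of the $H$-orbits on subsets.

In case (iv), the $K$-orbits on proper supports are full preimages of the orbits modulo $n$. The description following \eqref{rs} shows that the corresponding $G$-orbits have odd length.

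In the second alternative of (ii), the $K$-orbits on proper supports are full preimages of cosets of the punctured Hamming codes. There are at most two on each support of size at most $5$, and $G$ is transitive in weight $6$. On a support of size $7$ there are eight, and an element of order $7$ permutes them with orbits of lengths $1$ and $7$. So all the $G$-orbits concerned have $3'$-length.

It remains to consider $T_\Om$. By \eqref{triv}, a Sylow $p$-subgroup fixing $n-1$ coordinates of a point of $\tilde T_\Om$ fixes the last one too. So $G$ has $p'$-orbits on $\tilde T_\Om$, and we are done if $J^n\le G$.

Finally let $X\le\GaL_1(q)$ in case (iii) or (iv). As $K$ is transitive on $\tilde T_S$, a Sylow $p$-subgroup fixes every $K$-orbit on $\tilde T_\Om$. Since $G=O^{p'}(G)$, so does $G$. We claim that, for each prime $s$ with $s^f\,\|\,m$, the $K$-orbits on $T_\Om(s^f)$ have $s$-power length.

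If $s=2$ then $K$ induces a $2$-group. If $s$ is odd, then the submodule $C^{(0)}$ of $\F_s^n$ has codimension at most $1$. In codimension $0$, $K$ is transitive by \eqref{pow}. In codimension $1$, $G$ acts on $\F_s^n/C^{(0)}$ by a character. This character is trivial on $p$-elements by \eqref{triv}, and so is trivial. Then the linear parts of $K$ are $1$ modulo $s$, and $K$ induces an $s$-group. This proves the claim.

So the $G$-orbits on $\tilde T_\Om$ have lengths prime to $p|J|$. Those on $T_\Om(|J|)$ have lengths dividing $|J|^n$. Hence the orbits on $T_\Om$ are products of these, and have $p'$-length. \qed

\medskip
The proof also gives the following.

\begin{cor}\label{inv}
In cases {\rm (i)--(iii)} of Theorem \ref{imp}, every $G$-orbit is invariant under $J^n$, and $K$ is transitive on $V_1^\sharp\times V_2^\sharp$.
\end{cor}

\section{Completely reducible groups}\label{seccr}

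\begin{lemma}\label{top}
Let $H$ be as in {\rm (H)}, and let $R\le H$ have $p'$-index and $p'$-orbits on subsets. Then $O^{p'}(R)=H$, or $H=AGL_3(2)$ and $O^{p'}(R)=A\GaL_1(8)$.
\end{lemma}

\begin{proof}
For every subset $S$, the group $R$ contains a Sylow $p$-subgroup of $H_S$. If $p=2$, it follows that $R$ contains all involutions (for $n=3,5$) or all double transpositions (for $n\ge7$). So $R=H$.

If $p$ is odd, every $p$-subset is a cycle of some $p$-element of $R$. A cycle of prime length that has two points in a block of imprimitivity lies inside that block. So $O^{p'}(R)$ is primitive, and is therefore listed in (H). Comparing orders gives the result.
\end{proof}

\begin{lemma}\label{eight}
Assume {\rm (H)} with $H=A\GaL_1(8)$. Let $N\trianglelefteq\tilde G$ induce a group containing $2^3{:}7$ on $\Om$. Then every chief factor of $\tilde G$ in $\tilde K$ that is centralised by $N$ is central, and $\tilde G/N$ is a $3$-group.
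\end{lemma}

\begin{proof}
Let $t\in\tilde G$ have order $3$, and let $F$ be such a chief factor. As $\tilde X$ is soluble, $F$ is a section of $\bigoplus E_i$, where the $E_i$ are corresponding elementary abelian $r$-sections of the groups induced on the $\tilde\D_i$.

Choose $s\in\{2,7\}$ with $s\ne r$, and a $t$-invariant Sylow $s$-subgroup $\Sigma$ of $N\cap O_{3'}(\tilde G)$. By coprime action, $F$ is a $\langle t\rangle$-section of the fixed space of $\Sigma$ on $\bigoplus E_i$. Each $\Sigma$-orbit on $\Om$ contains a fixed point of $t$. So this fixed space embeds in the sum of the $E_i$ with $i$ fixed by $t$, on which $t$ is trivial by \eqref{triv}. Hence $t$ centralises $F$, and so does $\tilde G=O^{3'}(\tilde G)$.

This applies to all chief factors in $\tilde K/(\tilde K\cap N)$. So the $3$-elements centralise the $3'$-group $\tilde KN/N$, which has index at most $3$ in $\tilde G/N$. As they generate $\tilde G$, the last assertion follows.
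\end{proof}

\noindent{\bf Proof of Theorem \ref{cr}.}
Write $V$ as a direct sum of irreducible constituents. Let $U$ be a constituent and $Z$ the sum of the others. We say that $U$ {\it splits off} if $G_z$ has the same orbits as $G$ on $U$ for every $z\in Z$. In that case we may replace $V$ by $Z$. Trivial constituents split off, and so do those of types (B1)--(B3), by Lemma \ref{basic}(ii). So assume that each constituent is of type (B4) or imprimitive.

\medskip
{\it Step 1: constituents of type {\rm (B4)}.} Each of these defines a homomorphism $G\to A_5$. No three of these homomorphisms have the same kernel, since there would then be an orbit of length $60$ on triples of $E$-orbits.

Suppose $U$ and $U'$ give the same kernel. Then $C_G(U')^U$ is $1$, $Z(E)$ or $E$. In the first two cases $G^{U\oplus U'}$ has $40$ Sylow $3$-subgroups, each fixing at most $81$ vectors; but $40\cdot81<3^8$. So $G^{U\oplus U'}=\mathcal E$.

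Let $W$ be the sum of the one or two constituents with a given kernel, and $Z$ the sum of the rest. We claim that $C_G(Z)^W=G^W$. The only maximal normal subgroup of $G^W$ is $O_2(G^W)$. So if the claim fails, the map $G\to A_5$ factors through $G^Z$. It then factors through $G^{U'}$ for some constituent $U'$ of $Z$, necessarily imprimitive.

By Lemma \ref{J}, the kernel of $G^{U'}$ on its blocks is either soluble or an extension of $J^n$ by a soluble group. It therefore maps trivially to $A_5$, and our map is the action on the blocks of $U'$. But the stabiliser of a nonzero vector of a constituent of $W$ maps into $A_4$, contrary to Lemma \ref{top}. So the claim holds, and $W$ splits off.

\medskip
From now on all constituents $U_1,\dots,U_k$ are imprimitive, with blocks indexed by $\Om_j$ and induced groups $H_j$. Call $U_j$ {\it small} if $p=2$ and $G^{U_j}$ is soluble. We must show that every other constituent $U=U_j$ splits off. For $z\in Z$ put $R=O^{p'}(G_z^U)$. By Lemma \ref{top} and \cite[Theorem 3.1]{GLPST}, $R$ satisfies (H).

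\medskip
{\it Step 2: if $U$ is not small, then the $G$-orbits on $V$ are invariant under the group $J^n$ acting on $U$ alone.} We may assume that $p$ divides $|X|$. The group $X'$ induced by $R$ on a block is transitive and has $p'$-index in $X$.

Suppose $O^{p'}(X)$ is not of type (B4). By Lemma \ref{basic}(ii), $J(X')$ has the same orbits as $J(X)$, and $R$ is not in case (iv) of Theorem \ref{imp}. Now Corollary \ref{inv} applies to $R$.

In type (B4) we show that $J^n\le C_G(Z)^U$. Otherwise the chief factor $J^n/E^n\cong A_5^n$ is $G$-isomorphic to a chief factor of some $G^{U_l}$ with $l\ne j$. By Lemma \ref{J}, the simple factors of the latter are indexed by $\Om_l$, so $\Om_j\cong\Om_l$ as $G$-sets. Then for $z\in U_l$ of weight $1$, the group $R$ fixes a point of $\Om_j$. This is a contradiction.

\medskip
Consequently we may replace each non-small $U_l$ by the set $\tilde U_l$ of its $J^n$-orbits. For small $U_l$ put $\tilde U_l=U_l$. Let $\tilde G$ be the group induced on $\prod\tilde U_l$. On every block it induces a soluble group or a $p'$-group. Let $O_j$ be the kernel of $\tilde G$ on $\bigcup_{l\ne j}\Om_l$.

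\medskip
{\it Step 3: $p=2$ and $n\in\{3,5\}$.} As $U$ is not small, $J$ is transitive. So $\tilde U$ is the set of subsets of $\Om_j$, and $U$ splits off because $R$ induces $H_j$.

\medskip
{\it Step 4: $H_j\ge A_n$ with $n\ge5$.} If $O_j$ were trivial on $\Om_j$, then the chief factor $A_n$ of $H_j$ would be $G$-isomorphic to a chief factor of some other $H_l$. So $G$ would have the same kernel on $\Om_j$ and $\Om_l$. For $z\in U_l$ of weight $1$, the group $R$ would then induce a proper subgroup of $H_j$, contrary to Lemma \ref{top}.

Hence $N=O^{p'}(O_j^\infty)$ induces $A_n$ on $\Om_j$, and it is trivial on every other $\tilde U_l$. It is enough to show that $\tilde G/N$, computed on $\tilde U$, is a $p$-group. If $H_j=A_n$, it is a quotient of the $p'$-group $\tilde K$, and so is trivial.

If $H_j=S_n$, then $N$ contains all $2$-elements that are even on $\Om_j$. Let $t$ be a $2$-element inducing a transposition. By \eqref{triv}, two conjugates of $t$ that move disjoint pairs commute, and so their product lies in $N$. As $n\ge7$, any two pairs are both disjoint from some third pair. So all conjugates of $t$ are congruent modulo $N$, and the quotient has order $2$.

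\medskip
{\it Step 5: $p=3$, and each $H_l$ is $AGL_3(2)$ or $A\GaL_1(8)$.} Choose $z$ of weight $2$ in each $U_l$ with $l\ne j$. Then $G_z$ induces a $7'$-group on each such $\Om_l$, but not on $\Om_j$, by Lemma \ref{top}. So $O_j$ induces on $\Om_j$ a normal subgroup of order divisible by $7$.

If $H_j=AGL_3(2)$, then $O^{3'}(O_j)$ is trivial on the other $\tilde U_l$ and induces all of $\tilde G$ on $\tilde U$. So $U$ splits off. We may therefore assume that every $H_l$ is $A\GaL_1(8)$.

Let $N\le O_j$ be minimal among the normal subgroups of $\tilde G$ that induce $2^3{:}7$ on $\Om_j$. Suppose $N$ is nontrivial on some $\tilde U_l$ with $l\ne j$. Let $N/N_0$ be a chief factor such that $N_0$ contains the kernel of $N$ on $\tilde U_l$. By minimality, $N_0$ is the preimage of $2^3$ in $N$. So $N/N_0\cong C_7$ is centralised by $O_l$ but is not central. This contradicts Lemma \ref{eight} for $\tilde U_l$.

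Hence $N$ is trivial on the other constituents. By Lemma \ref{eight} it has the same orbits as $\tilde G$ on $\tilde U$, so $U$ splits off. \qed

\section{Non-split extensions}\label{secall}

\begin{lemma}\label{sect}
Suppose $G$ has $p'$-orbits on $V$, and let $U$ be a submodule. Then the map $V\to V/U$ has a $G$-equivariant section $s$, not necessarily linear. Hence $V\cong U\oplus V/U$ as $G$-sets.
\end{lemma}

\begin{proof}
The stabiliser of a coset $v+U$ has $p'$-orbits on that coset. The average of such an orbit is a fixed point in the coset. Choose one for a representative of each $G$-orbit on $V/U$, and extend equivariantly.
\end{proof}

\begin{lemma}\label{len}
Let $p$ be odd and let $G=O^{p'}(G)\le GL(V)$ be $p$-exceptional. Suppose $V$ is a non-split extension with irreducible submodule $U$ and irreducible quotient $U'$. Then $U$ is trivial, $G=M_{11}$ and $|U'|=3^5$.
\end{lemma}

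\begin{proof}
By Lemma \ref{sect}, $U'$ is nontrivial and $G$ is $p$-exceptional on $U\oplus U'$. It is faithful there, since $O_p(G)=1$. For $a,b\in U'$, the vector
\[
f(a,b)=s(a)+s(b)-s(a+b)\in U
\]
is fixed by $G_a\cap G_b$. If $C_G(U')\ne1$, then this normal subgroup fixes no nonzero vector of $U$, so $f=0$ and $V$ splits. Hence $G$ is faithful on $U'$.

Suppose that $G$ is also faithful on $U$. Then $O_p(G_v)=1$ for every $v$ in $U$ or $U'$. By Lemma \ref{basic}(i) and Step 1 above, $U'=\bigoplus V_i$ is imprimitive.

We have $C_G(V_1)\ne1$. This is clear if $1\ne J^n\le G$, and it follows from \eqref{triv} if $J=1$. In the remaining case, Theorem \ref{imp} gives $|K|\ge(q-1)^7>|X|$. For $a\in V_1^\sharp$, Theorem \ref{cr} shows that $G_a$ has the same orbits as $G$ on $U$, so it is irreducible on $U$. Its nontrivial normal subgroup $C_G(V_1)$ therefore fixes no nonzero vector of $U$. Hence $s$ is linear on $V_1$. As $U'$ is induced from $V_1$, this splits $V$, a contradiction.

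So $C_G(U)$ contains a minimal normal subgroup $A$ of $G$. It fixes no nonzero vector of $U'^*$, so inflation--restriction gives $H^1(A,U'^*)\ne0$. Thus $A$ is nonabelian, of order divisible by $p$.

If $U'$ is imprimitive then $A\le K$. For otherwise $A$ centralises $K$ and is transitive on $\Om$. The stabiliser in $K$ of a vector of $V_1^\sharp$ then fixes a vector of $V_2^\sharp$, contrary to Corollary \ref{inv}. It follows that $A=J^n$ with $J$ simple. If instead $U'$ is primitive, then $A=J$ is simple.

As $p$ is odd, $J$ is $SL_d(q)$ with $d\ge3$, or $U'$ is primitive and $J$ is $L_2(11)$ or $M_{11}$. For odd $q$, the natural $SL_d(q)$-module and its dual have zero first cohomology \cite{Be}, and so $H^1(J^n,U'^*)=0$ in the imprimitive case as well. The $5$-dimensional modules for $L_2(11)$ lie outside the principal $3$-block \cite{JLPW}. Hence $G=A=M_{11}$, and $U$ is trivial.
\end{proof}

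\begin{lemma}\label{golay}
Let $U'$ be the $5$-dimensional $3$-exceptional module for $M_{11}$. Then $\dim H^1(M_{11},U'^*)=1$. The corresponding non-split extension is the extended ternary Golay code $\mathcal G$, on which $M_{11}$ is $3$-exceptional.
\end{lemma}

\begin{proof}
Take $\mathcal G$ to contain the all-one word $\mathbf 1$, with $M_{11}$ permuting the $12$ coordinates $3$-transitively. There are $22$ words of each of the three compositions $(6,6,0)$, and $220$ of each of the three compositions $(6,3,3)$ \cite{MS}. These six sets are the orbits on nonconstant words. So $\mathcal G/\langle\mathbf1\rangle$ has orbit lengths $1,22,220$. It is $U'$, since the other $5$-dimensional module has an orbit of length $132$ \cite[Appendix 2]{Li}.

An invariant complement to $\langle\mathbf 1\rangle$ is closed under negation, so it would consist of $0$, the $22$ words of type $1^62^6$, and the $220$ words of type $0^61^32^3$. Its total weight would be $1584$ instead of $12\cdot2\cdot3^4$. So the extension does not split.

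For the upper bound, normalise a cocycle to vanish on the $3'$-subgroup $11{:}5$. Let $g$ have order $4$ and normalise a subgroup $C_5$ of $11{:}5$. Then $M_{11}=\langle11{:}5,\,g\rangle$, as the only maximal overgroup $L_2(11)$ of $11{:}5$ has no element of order $4$. So the cocycle is determined by its value at $g$. This value lies in the one-dimensional fixed space of $C_5$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{all}.}
Part (i) follows from Lemma \ref{sect} by induction. For (ii), suppose that $G$ is $p$-exceptional. By Lemma \ref{sect}, $V/C$ has no nonzero fixed vector. If $V/C$ were not completely reducible, it would have a non-split section of length two with nontrivial socle, contrary to Lemma \ref{len}. So Theorem \ref{cr} applies to $V/C$.

Let $U'$ be an irreducible summand of $V/C$, with preimage $V'$. By Lemma \ref{len}, $V'$ splits over $C$ unless $G^{U'}=M_{11}$. In that case $G^{V'}=M_{11}$, because normal $p$-subgroups act trivially. By Lemma \ref{golay}, $[V',G]$ is then $U'$ or $\mathcal G$. We take the modules $[V',G]$ as the $W_i$, adding together each pair that affords $\mathcal E$.

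Conversely, given the $W_i$, the group $G$ has $p'$-orbits on $V/C$. Adding the sections that Lemma \ref{sect} provides for the $W_i$ gives an equivariant section of $V\to V/C$. So $V\cong C\oplus V/C$ as $G$-sets, and $G$ is $p$-exceptional. \qed

\section{Examples}\label{secex}

The second alternative in Theorem \ref{imp}(ii) occurs for the monomial group $2^{1+6}_+.L_3(2)<GL_8(3)$ of \cite[Theorem 7.1(iii)]{GLPST}.

For case (iv), let $n\in\{3,5\}$, and take $\sigma,\phi,C$ as in \eqref{rs}. Let $t$ be the map $(x_i)\mapsto(-x_{-i})$ on $\F_n^n$. Let $g$ be a cyclic shift followed by a translation, chosen to act modulo $C$ as
\[
(\sigma,\phi)\mapsto(\sigma+2,\ \phi+\sigma+1).
\]
Then $\langle C,g,t\rangle/C\cong D_{2n}$, with $n$ orbits of length $n$ on $\F_n^n/C$. For $n=3$, identifying $\F_3$ with $\F_4^*$ gives the group $D_{18}<GL_6(2)$ of \cite{Pa}. For $n=5$, write $\F_{16}^*=\Z/5\times\Z/3$, so that $x\mapsto x^4$ inverts the first factor and fixes the second. Adjoining the translations of $(\Z/3)^5$ with coordinate sum zero gives an example of order $2\cdot3^4\cdot5^4$ in $GL_{20}(2)$.

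Finally we show that the term $U_0$ in Theorem \ref{cr} is needed. Let $V=\F_4^3\oplus\F_4^3$, and write the vectors of full support as $(x,y)\in\F_3^3\times\F_3^3$. Put $\alpha=\sigma(x)$, $\beta=\sigma(y)$ and $\psi=\phi(x)+\phi(y)$. Let $C$ be the group of $27$ translations preserving $\alpha,\beta,\psi$, and let $t$ act as above on both $x$ and $y$. Let $g_1$ shift $x$ and $g_2$ shift $y$, each followed by a translation, so that on $(\alpha,\beta,\psi)$ they act as
\begin{align*}
g_1&:(\alpha,\beta,\psi)\mapsto(\alpha+1,\ \beta+1,\ \psi+\alpha-1),\\
g_2&:(\alpha,\beta,\psi)\mapsto(\alpha+1,\ \beta-1,\ \psi+\beta+1).
\end{align*}
Modulo $C$, the elements $g_1,g_2$ commute, have order $3$, and are inverted by $t$. So $G=\langle C,g_1,g_2,t\rangle<GL_{12}(2)$ has order $486$.

Every support $S$ is conjugate to a $t$-invariant one. For such $S$, the $C$-orbits on $T_S$ are labelled by those of $\alpha,\beta,\psi$ that involve only coordinates in $S$. The involution $t$ negates $\alpha,\beta$ and fixes $\psi$. If $\alpha$ occurs then $g_1$ stabilises $S$, and if $\beta$ occurs then $g_2$ does. All principal minors of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ are nonzero modulo $3$, so these elements carry any $C$-orbit to one fixed by $t$. Hence $G$ and $G_0=O^{2'}(G)$ are $2$-exceptional.

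The group $G_0$ meets the cosets $Cg_1$ and $Cg_2$. On each summand it therefore induces a cyclic shift and a translation with nonzero coordinate sum, and so all translations. Thus it is irreducible on each summand, and transitive on the vectors of weight $2$ there. But on the vectors with support $\{1,2\}$ in both summands, $\psi$ takes three values, and it is preserved by the stabiliser $C\langle t\rangle$ of that support. So the orbits of $G_0$ are not sums of orbits on its two constituents.

\end{document}
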